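\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SG}{\mathbb{S}_G}
\newcommand{\KG}{\mathcal{K}_G}
\newcommand{\hK}{\widehat K}
\newcommand{\hS}{\widehat\Sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mlt}{mlt}
\DeclareMathOperator{\gcr}{gcr}
\DeclareMathOperator{\frt}{frt}
\DeclareMathOperator{\tw}{tw}

\title{\bf Tails and moments of the maximum likelihood estimator\\ in Gaussian graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

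\begin{document}
\maketitle

\begin{abstract}
\noindent
The maximum likelihood threshold of a graph is the number of observations needed for the maximum likelihood estimator of its Gaussian graphical model to exist. We ask how many are needed for the estimator to have moments, and we go beyond the classical case of decomposable graphs. The tail of the estimated concentration matrix is governed by the volume of a tube around the data sets that have no estimate. For $n$ observations on a graph of degeneracy $k$ and clique number $\omega$, the tail index is at least $(n-k)/2$. Hence $k+3$ observations give finite Kullback--Leibler risk. For $n\ge 5k+4$ the index equals $(n-\omega+1)/2$, and we find the leading constant. The maximum likelihood threshold does not control the tail: on some graphs the estimator exists from $2g+2$ observations on, but its tail index is arbitrarily small up to $3g$ observations.
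\end{abstract}

\section{Introduction}\label{sec:intro}

Gaussian graphical models are often fitted from far fewer observations than variables. A substantial literature examines how many observations make the maximum likelihood estimator (MLE) exist. Existence is a weak guarantee, however. An estimator without a mean has no bias to correct, and its expected predictive loss can be infinite. This paper is about the moments of the MLE on arbitrary graphs.

We first fix notation. Let $G=(V,E)$ be an undirected graph on $V=\{1,\dots,p\}$, with $p\ge2$. Its \emph{degeneracy} $k$ is the least integer for which the vertices can be ordered so that each has at most $k$ earlier neighbors. The clique number $\omega$ and the chromatic number $\chi$ satisfy $\omega\le\chi\le k+1$. Let $\SG$ be the space of symmetric $p\times p$ matrices $K$ with $K_{vw}=0$ for all distinct non-adjacent $v,w$. Let $\KG$ be the cone of positive semidefinite matrices in $\SG$.

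The data form a $p\times n$ matrix $X$ with independent $\mathcal N(0,\Sigma)$ columns, where $\Sigma$ is any positive definite matrix. We write $x_v\in\R^n$ for the rows of $X$ and set $S=XX^T$. For $C\subset V$, the matrix $X_C$ consists of the rows in $C$, and $S_C=X_CX_C^T$. Let $\hK=\hK(X)$ be the maximizer of
$$\log\det K-\tr(KS)$$
over the positive definite matrices in $\SG$. The MLE of the concentration matrix is $n\hK$. It is well known that $\hK$ exists if and only if no nonzero $K\in\KG$ satisfies $KX=0$. In that case $\hK$ is the unique positive definite matrix in $\SG$ whose inverse $\hS$ agrees with $S$ on the diagonal and on the edges \cite{Dempster,Lauritzen,Uhler}.

The \emph{maximum likelihood threshold} $\mlt(G)$ is the least $n$ for which $\hK$ exists almost surely. The \emph{generic completion rank} $\gcr(G)$ is the least $n$ for which, at generic $X$, no nonzero $K\in\SG$ satisfies $KX=0$. Buhl \cite{Buhl} proved $\omega\le\mlt(G)\le\tw(G)+1$, where $\tw$ is the treewidth. Uhler \cite{Uhler} proved $\mlt(G)\le\gcr(G)$. Gross and Sullivant \cite{GS} and Ben-David \cite{BenDavid} proved $\mlt(G)\le k+1$. See \cite{BS,BDGNST} for later developments.

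Our object of study is the tail of the operator norm $\|\hK\|$. For $n\ge\mlt(G)$ it has the form
\begin{equation}\label{eq:tail}
\PP(\|\hK\|>t)\;\sim\;c\,t^{-\alpha}(\log t)^{m-1}\qquad(t\to\infty),
\end{equation}
where the \emph{tail index} $\alpha=\alpha(G,n)$ is a positive rational number that does not depend on $\Sigma$. The moment of order $q>0$ is finite exactly when $q<\alpha$. The expected Kullback--Leibler loss of the MLE is finite exactly when $\alpha>1$. We call the least such $n$ the \emph{finite risk threshold} $\frt(G)$.

For decomposable graphs, $\hK$ is a signed sum of inverse Wishart matrices, and its moments are classical \cite{Lauritzen,WEH}. There $\alpha=(n-\omega+1)/2$ and $\frt(G)=\mlt(G)+2$. For other graphs no such formula for $\hK$ is available. The only bound we know of comes from passing to a decomposable supergraph, as in Buhl's theorem. It gives $\alpha\ge(n-\tw(G))/2$. This says nothing about a large grid or an expander unless $n$ grows with the number of variables. We prove the following.

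\begin{center}
\begin{tabular}{lll}
\hline
Sample size & Tail index & \\
\hline
$n\ge k+1$ & $(n-k)/2\le\alpha\le(n-\omega+1)/2$ & Theorem \ref{thm:degeneracy}\\
$n\ge 5k+4$ & $\alpha=(n-\omega+1)/2$, and $m=1$ & Theorem \ref{thm:exact}\\
$\mlt(G)\le n\le k$ & $\alpha$ can be arbitrarily close to $0$ & Theorem \ref{thm:fat}\\
\hline
\end{tabular}
\end{center}

The first line gives $\frt(G)\le k+3$ for every graph, which is the best possible bound in terms of $k$. The second line decides the existence of every moment, at sample sizes that do not grow with $p$. It comes with the exact constant in \eqref{eq:tail}. The third line shows that the rule $\frt(G)=\mlt(G)+2$ fails badly for non-decomposable graphs: finite risk can require about one and a half times as many observations as existence.

We treat the left side of \eqref{eq:tail} as the volume of a tube around the set where the MLE does not exist. For tubes around analytic hypersurfaces, exponents of this kind are real log canonical thresholds \cite{Watanabe}. Lin, Uhler, Sturmfels and B\"uhlmann \cite{LUSB} used such tube volumes to measure the probability of small partial correlations. Our tubes lie in the sample space and are only semialgebraic. We obtain the form \eqref{eq:tail} from a theorem of Comte, Lion and Rolin \cite{CLR}, and we find the exponents by direct estimates.

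Section \ref{sec:graphs} introduces the graphs that serve as our examples. Section \ref{sec:tube} establishes \eqref{eq:tail}, and Section \ref{sec:degeneracy} proves the bound in terms of degeneracy. In Section \ref{sec:two} we show that $\hK$ rarely has two large eigenvalues. This leads to the exact asymptotics in Section \ref{sec:constant}. Section \ref{sec:fat} is devoted to the graphs with very heavy tails.

\section{Three classes of graphs}\label{sec:graphs}

We shall refer to the following families.

\begin{enumerate}
\item[i)] \emph{Decomposable graphs.} These satisfy $\mlt(G)=\omega=k+1$.

\item[ii)] \emph{Grids.} The $N\times N$ grid, $N\ge2$, has $k=\omega=\chi=2$ and treewidth $N$. Its maximum likelihood threshold is $3$, by \cite{GS}.

\item[iii)] \emph{Twin graphs.} Fix integers $g\ge2$ and $L\ge1$, and a set of $2g$ \emph{colors}. The graph ${\rm Twin}_{g,L}$ contains a clique of \emph{hubs} $h_1,\dots,h_g$. For each $j$ and each color $r$ it contains a \emph{twin} $h_j^r$, adjacent to all hubs.

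All remaining vertices are called \emph{upper}. Each upper vertex $v$ has a depth, a color $r(v)$ and a set $J(v)\subset\{1,\dots,g\}$. It is adjacent to $h_j^{r(v)}$ for $j\in J(v)$, and to $h_j$ for $j\notin J(v)$. There is one upper vertex of depth $0$, the \emph{root}. It has an arbitrary color and $J=\{1,\dots,g\}$.

The other upper vertices are created recursively. For each $v$ of depth $d<L$ and each $j\in J(v)$, we add two cliques $Q^+(v,j)$ and $Q^-(v,j)$. Each consists of $2g-1$ new upper vertices of depth $d+1$, one of every color other than $r(v)$. They all have $J=\{1,\dots,g\}\setminus\{j\}$. We also join each of them to $v$ and to $h_j^{r(v)}$. There are no further edges.
\end{enumerate}

\begin{ex}\label{ex:grid}
Let $G$ be the $N\times N$ grid. With three observations the MLE exists almost surely, but it has infinite risk. The treewidth bound guarantees finite risk once $n\ge N+3$. Theorem \ref{thm:degeneracy} shows that five observations suffice for all $N$. For $n\ge11$ and $\Sigma=I$, the results of Section \ref{sec:constant} give
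$$\PP(\|\hK\|>t)\;\sim\;2N(N-1)\,\frac{\sqrt\pi}{\Gamma(n/2)}\,(2t)^{-(n-1)/2}.$$
The factor $2N(N-1)$ is the number of edges. The cycles of the grid, which prevent a closed formula for $\hK$, contribute nothing to the leading term. \qed
\end{ex}

\section{From tails to tubes}\label{sec:tube}

We start with some consequences of the likelihood equations. Set
$$\mu(X)=\sup\{\tr K:\ K\in\KG,\ \tr(KS)\le1\}.$$
If $\mu(X)$ is finite then $\hK$ exists.

\begin{lem}\label{lem:basic}
Suppose that $\hK$ exists. Then:
\begin{enumerate}
\item[(a)] $\tr(\hK S)=p$ and $\tr\hS=\tr S$.
\item[(b)] $\mu(X)\le\tr\hK\le p\,\mu(X)$.
\item[(c)] For every clique $C$ and $y\in\R^C$ we have $y^TS_C^{-1}y=\min\{z^T\hK z: z_C=y\}$. In particular, $\|S_C^{-1}\|\le\|\hK\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $K\in\SG$ satisfies $\tr(KS)=\tr(K\hS)$. This gives (a), and the upper bound in (b) follows. If $K\in\KG$ and $\tr(KS)\le 1$, then $\hS^{1/2}K\hS^{1/2}$ is positive semidefinite of trace at most $1$. Hence $K\preceq\hK$, which gives the lower bound. Part (c) is the Schur complement formula, since $S_C$ is a principal submatrix of $\hS$.
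\end{proof}

Multiplying $\Sigma$ by a constant only rescales $\hK$, so we assume $\|\Sigma\|\le1$. Consider the ellipsoid
$$\Omega=\{X\in\R^{p\times n}:\ \tr(X^T\Sigma^{-1}X)\le1\},$$
and let $\vol$ be its uniform probability measure. On $\Omega$ we have $\tr S\le1$, so $\|X\|\le1$ and $\hK\succeq I$. Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $G$, $n$ and $\Sigma$.

For a fixed unit vector $u$, the set $\{X\in\Omega:|u^TX|\le\epsilon\}$ has volume $O(\epsilon^n)$. When $u$ varies, we combine this with a standard covering argument.

\begin{lem}\label{lem:net}
Let $T\ge1$, $c\ge1$ and $\rho_1,\dots,\rho_p\in[1,T]$. The unit vectors $u\in\R^p$ with $|u_v|\le c\rho_v/T$ for all $v$ can be covered by $O(T^{-1}\prod_v\rho_v)$ sets of diameter $O(1/T)$. The implied constants depend only on $p$ and $c$.
\end{lem}

\begin{proof}
Some coordinate satisfies $|u_w|\ge p^{-1/2}$, and this forces $\rho_w\ge T/(c\sqrt p)$. Fix $w$ and the sign of $u_w$, and specify every other coordinate to within $1/T$. There are $O(\prod_{v\ne w}\rho_v)=O(T^{-1}\prod_v\rho_v)$ ways to do so. The equation $|u|=1$ then determines $u_w$ to within $O(1/T)$.
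\end{proof}

\begin{ex}\label{ex:clique}
Let $C$ be a nonempty clique with $|C|\le n$. The inequality $\|S_C^{-1}\|>\epsilon^{-2}$ says that $|u^TX|<\epsilon$ for some unit vector $u$ supported on $C$. For $0<\epsilon\le1$ we have
\begin{equation}\label{eq:clique}
\vol\{\|S_C^{-1}\|>\epsilon^{-2}\}\;\asymp\;\epsilon^{\,n-|C|+1}.
\end{equation}
For the upper bound, use Lemma \ref{lem:net} with $T=1/\epsilon$, taking $\rho_v=T$ on $C$ and $\rho_v=1$ elsewhere. The same argument bounds the Lebesgue measure of the corresponding matrices $X_C$ of norm at most $1$. For the lower bound, place one row of $X_C$ within distance $\epsilon$ of the span of the others. \qed
\end{ex}

We shall use the following result from \cite{CLR}; see also \cite[Theorem 1.3]{CM}. In a semialgebraic family of sets of finite volume, the volume is a polynomial in finitely many globally subanalytic functions of the parameter and logarithms of positive such functions. We also use that a globally subanalytic function of one variable $t$ is given, for large $t$, by a convergent Puiseux series in $1/t$ \cite{vdD}.

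\begin{thm}\label{thm:powerlog}
Let $F=\|\hK\|$ with $n\ge\mlt(G)$, or let $F=\|S_C^{-1}\|$ for a nonempty clique with $|C|\le n$. Write $V_F(t)=\vol\{F>t\}$. There are a rational number $\alpha>0$, an integer $m\ge1$ and a constant $c>0$ such that
$$V_F(t)\sim c\,t^{-\alpha}(\log t)^{m-1}\qquad\hbox{and}\qquad \PP(F>t)\sim\EE[R^{-2\alpha}]\,V_F(t),$$
where $R^2$ is a chi-square variable with $np+2$ degrees of freedom. The pair $(\alpha,m)$ does not depend on $\Sigma$. For $F=\|\hK\|$, the index $\alpha(G,n)$ is nondecreasing in $n$ and is at most $(n-\omega+1)/2$.
\end{thm}

\begin{proof}
The function $F$ is semialgebraic. By the results just quoted, for large $t$ the volume $V_F(t)$ is a polynomial in $\log t$ whose coefficients are convergent Puiseux series. It is positive by \eqref{eq:clique} and Lemma \ref{lem:basic}(c), and it tends to $0$. Its leading term therefore has the stated form. The same lower bound shows $\alpha\le n/2$, and $\alpha\le(n-\omega+1)/2$ for $F=\|\hK\|$.

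We have $F(\rho X)=\rho^{-2}F(X)$ for $\rho>0$. Each of our ellipsoids lies in a dilate of any other, so $(\alpha,m)$ is independent of $\Sigma$. Adding a column to $X$ cannot increase $\mu(X)$. By Lemma \ref{lem:basic}(b), $\alpha(G,n)$ is nondecreasing in $n$.

The passage to Gaussian data is an instance of Breiman's lemma \cite{Breiman}. The first $np$ coordinates of a uniform point on the unit sphere of $\R^{np+2}$ are uniform in the unit ball. Hence $X$ has the law of $RY$, with $Y$ uniform on $\Omega$ and independent of $R$. This gives $\PP(F>t)=\EE\,V_F(R^2t)$. For $t\ge2$ and $s>0$ we have $V_F(st)/V_F(t)\lesssim\max(1,s^{-\alpha})$, and this ratio tends to $s^{-\alpha}$ as $t\to\infty$. Since $2\alpha<np+2$, dominated convergence applies.
\end{proof}

\begin{cor}\label{cor:risk}
Let $n\ge\mlt(G)$ and $q>0$. Then $\EE\|\hK\|^q<\infty$ if and only if $q<\alpha(G,n)$. The Kullback--Leibler loss
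$$\tfrac12\bigl(\tr(n\hK\Sigma)-\log\det(n\hK\Sigma)-p\bigr)$$
has finite expectation if and only if $\alpha(G,n)>1$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:tail}. Twice the loss is $\sum_i(\nu_i-\log\nu_i-1)$, summed over the eigenvalues of $n\hK\Sigma$. This is at least $\frac12\max_i\nu_i-1$. In the other direction, $-\log\det\hK\le\tr\hS=\tr S$ is bounded above by an integrable variable. So the loss is integrable exactly when $\|\hK\|$ is.
\end{proof}

\section{Moments and degeneracy}\label{sec:degeneracy}

The existence bound $\mlt(G)\le k+1$ in \cite{BenDavid,GS} is proved by adding one vertex at a time. We make this induction quantitative. The point is that the loss at each step depends on a single angle, which is independent of the earlier rows.

\begin{thm}\label{thm:degeneracy}
If $n\ge k+1$ then
$$\frac{n-k}{2}\;\le\;\alpha(G,n)\;\le\;\frac{n-\omega+1}{2}.$$
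\end{thm}

\begin{proof}
The upper bound is in Theorem \ref{thm:powerlog}. For the lower bound we may take $\Sigma=I$. Number the vertices so that $v$ has $k_v\le k$ earlier neighbors. Let $\theta_v$ be the angle between $x_v$ and the span of their rows, with $\theta_v=\pi/2$ if $k_v=0$. Let $\mu_v$ be the function $\mu$ for the subgraph induced on $\{1,\dots,v\}$, and put $\mu_0=0$. We claim that
\begin{equation}\label{eq:recursion}
\mu_v\;\le\;\frac{4\mu_{v-1}+|x_v|^{-2}}{\sin^2\theta_v}.
\end{equation}

Let $K$ be a matrix competing in the definition of $\mu_v$. Write it as the Gram matrix of vectors $z_1,\dots,z_v$, and set $M=\sum_{i\le v}x_iz_i^T$. The Frobenius norm satisfies $\|M\|_F^2=\sum_{i,j}K_{ij}\langle x_i,x_j\rangle\le1$. The vector $Mz_v$ equals $|z_v|^2x_v$ plus a combination of the rows of the earlier neighbors of $v$. Hence $|z_v|^2|x_v|\sin\theta_v\le|Mz_v|\le|z_v|$, and so
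$$K_{vv}=|z_v|^2\le\frac{1}{|x_v|^2\sin^2\theta_v},\qquad \|M-x_vz_v^T\|_F\le1+\frac1{\sin\theta_v}\le\frac{2}{\sin\theta_v}.$$
The second inequality shows that the principal submatrix of $K$ on $\{1,\dots,v-1\}$ has trace at most $4\mu_{v-1}/\sin^2\theta_v$. This proves \eqref{eq:recursion}.

By rotational invariance, the variables $\theta_v$, $|x_v|$ and $\mu_{v-1}$ are independent. For $k_v>0$, the variable $\sin^2\theta_v$ has the Beta distribution with parameters $(n-k_v)/2$ and $k_v/2$. Thus $\sin^{-2}\theta_v$ and $|x_v|^{-2}$ have finite moments of every order $q<(n-k)/2$. By induction the same holds for $\mu_p$, and hence for $\|\hK\|\le p\mu_p$.
\end{proof}

\begin{cor}\label{cor:frt}
Every graph satisfies
$$\max\{\mlt(G),\,\omega+2\}\;\le\;\frt(G)\;\le\;k+3\;\le\;2\gcr(G)+1.$$
\end{cor}

\begin{proof}
Only the last inequality needs an argument. Let $n=\gcr(G)$, and take a subgraph $H$ with $p'$ vertices and $e'$ edges. For generic $X$, the map $K\mapsto KX$ embeds the matrices supported on $H$ into $\R^{p'\times n}$. So $p'+e'\le np'$, and $H$ has a vertex of degree at most $2n-2$. Therefore $k\le2n-2$.
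\end{proof}

For instance, eight observations give finite risk on every planar graph. The two bounds in Theorem \ref{thm:degeneracy} agree whenever $\omega=k+1$, whether or not $G$ is decomposable.

\section{Two large eigenvalues}\label{sec:two}

A nearly singular clique makes one eigenvalue of $\hK$ large. We now show that the rest of the tube is small. Throughout this section and the next we write $\beta=n-\omega+1$, and we assume
\begin{equation}\label{eq:range}
n\;>\;2k+\omega+2\chi.
\end{equation}
This holds whenever $n\ge5k+4$. For $X\in\Omega$, let $a^2\ge b^2\ge1$ be the two largest eigenvalues of $\hK$, with orthonormal eigenvectors $u$ and $u'$.

\begin{prop}\label{prop:two}
There is an $\eta>0$ such that, for all $\tau,\Lambda\ge1$,
$$\vol\{a>\tau,\ b>\Lambda\}\;\lesssim\;\tau^{-\beta}\Lambda^{-\eta}.$$
\end{prop}

For the proof we divide $\Omega$ according to the size of the diagonal of $\hK$. Put $s_v=\hK_{vv}^{1/2}\ge1$. From $\tr(\hK S)=p$ and the spectral decomposition we get
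\begin{equation}\label{eq:eigen}
|u^TX|\le\frac{\sqrt p}{a},\qquad |u'^TX|\le\frac{\sqrt p}{b},\qquad |u_v|\le\frac{s_v}{a},\qquad |u'_v|\le\frac{s_v}{b}.
\end{equation}
The set
$$C=\{v\in V:\ s_v>b\}$$
is a clique, possibly empty. Indeed, two non-adjacent vertices in $C$ would give a diagonal $2\times2$ principal submatrix with both entries above $b^2$, contrary to interlacing.

Round $a$, $b$ and the $s_v$ with $v\notin C$ down to powers of two, denoted $A$, $B$ and $\sigma_v$. Then $1\le\sigma_v\le B\le A$. We call $(A,B,C,(\sigma_v)_{v\notin C})$ the \emph{type} of $X$, and we set
$$W=\prod_{v\notin C}\sigma_v.$$
We estimate the volume of a type in two ways. The first is efficient when $W$ is small, and the second when $W$ is large.

\begin{lem}\label{lem:small}
The matrices of a given type have volume $\lesssim A^{-\beta}B^{-\beta}W^2$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:net} to $u$, with $T=A$, $\rho_v=A$ on $C$, and $\rho_v=\sigma_v$ off $C$. By \eqref{eq:eigen}, the vector $u$ lies in one of $O(A^{|C|-1}W)$ sets of diameter $O(1/A)$. In the same way, $u'$ lies in one of $O(B^{|C|-1}W)$ sets of diameter $O(1/B)$.

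From each pair of these sets that contains an orthonormal pair, select one such pair $(u_0,u_0')$. Since $\|X\|\le1$, one of the selected pairs satisfies $|u_0^TX|\lesssim1/A$ and $|u_0'^TX|\lesssim1/B$. For a fixed pair these conditions cut out a volume $O((AB)^{-n})$. The total is $O((AB)^{-(n-|C|+1)}W^2)$, and $|C|\le\omega$.
\end{proof}

\begin{lem}\label{lem:large}
Let $\kappa=(n-2k-\omega)/\chi$. The matrices of a given type have volume $\lesssim A^{-\beta}B^{\beta}W^{-\kappa}$.
\end{lem}

\begin{proof}
We first restrict the rows in $C$. Suppose that $A\ge4\sqrt p\,B$. By \eqref{eq:eigen}, the part of $u$ outside $C$ has norm at most $2\sqrt p\,B/A\le1/2$. Hence $|u_C|\ge1/2$ and $|u_C^TX_C|\lesssim B/A$. By Example \ref{ex:clique}, the matrix $X_C$ lies in a fixed set of measure $O((B/A)^\beta)$. If $A<4\sqrt p\,B$, this restriction is vacuous and may still be imposed.

Next consider a vertex $v\notin C$. If $\hK_v$ is the $v$th column of $\hK$, then $\hK\succeq\hK_v\hK_v^T/\hK_{vv}$. Together with $\tr(\hK S)=p$, this gives
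\begin{equation}\label{eq:row}
\Bigl|\,x_v+\sum_{j\sim v}c_jx_j\Bigr|\le\frac{\sqrt p}{\sigma_v},\qquad\hbox{where } c_j=\frac{\hK_{vj}}{\hK_{vv}}\ \hbox{ and }\ |c_j|\le\frac{s_j}{s_v}.
\end{equation}
Put $\sigma_j=\infty$ for $j\in C$. Call a neighbor $j$ of $v$ \emph{heavy} if $\sigma_j\ge\sigma_v$, and \emph{light} otherwise. Let $h$ be the number of heavy neighbors. For each light $j$, round $c_j$ to a multiple of $1/\sigma_v$. There are $O(\sigma_j)$ possible values, and the error in \eqref{eq:row} remains $O(1/\sigma_v)$.

Thus $x_v$ is within distance $O(1/\sigma_v)$ of one of $O(\prod_{j\ \rm light}\sigma_j)$ affine subspaces of dimension at most $h$. These subspaces depend only on the type and on the rows of the neighbors of $v$. Given those rows, $x_v$ is confined to a subset of the unit ball of measure $O(\gamma_v)$, where
$$\gamma_v\;=\;\sigma_v^{\,h-n}\prod_{j\ \rm light}\sigma_j\;=\;\sigma_v^{-n}\prod_{j\sim v}\min(\sigma_v,\sigma_j).$$
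For $h\ge n$ this statement is trivial, because then $\gamma_v\ge1$.

Now multiply over all $v\notin C$. The edges meeting $C$ contribute at most $W^{\omega}$. Each edge $vj$ disjoint from $C$ contributes $\min(\sigma_v,\sigma_j)^2$. Charging it to its later endpoint in a degeneracy order, we see that these edges contribute at most $W^{2k}$. Therefore
$$\prod_{v\notin C}\gamma_v\;\le\;W^{-(n-2k-\omega)}.$$
Split $V\setminus C$ into $\chi$ independent sets, some of which may be empty. One of them, say $I$, satisfies $\prod_{v\in I}\gamma_v\le W^{-\kappa}$. The condition on each row in $I$ involves no other row in $I$, and the condition on $X_C$ involves none of them. Integrating first over the rows in $I$ and then over the others proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Assumption \eqref{eq:range} says that $\kappa>2$. Take the geometric mean of the bounds in Lemmas \ref{lem:small} and \ref{lem:large}, with weights $\kappa/(\kappa+2)$ and $2/(\kappa+2)$. The powers of $W$ cancel, and each type has volume
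$$\lesssim\;A^{-\beta}B^{-2\eta},\qquad\hbox{where }\ \eta=\frac{\beta(\kappa-2)}{2(\kappa+2)}>0.$$
For given $A$ and $B$ there are at most $2^p(1+\log_2B)^p\lesssim B^\eta$ types. It remains to sum over the powers of two $A>\tau/2$ and $B>\Lambda/2$.
\end{proof}

\section{The leading constant}\label{sec:constant}

We can now determine the tail. Let $\mathcal D$ be the set of cliques of size $\omega$.

\begin{thm}\label{thm:exact}
Suppose that $n>2k+\omega+2\chi$, as is the case for $n\ge5k+4$. Then, for some $c>0$,
$$\PP(\|\hK\|>t)\;\sim\;\sum_{D\in\mathcal D}\PP(\|S_D^{-1}\|>t)\;\sim\;c\,t^{-(n-\omega+1)/2}.$$
In particular, for $q>0$, the moment $\EE\|\hK\|^q$ is finite if and only if $q<(n-\omega+1)/2$.
\end{thm}

\begin{proof}
Write $V(t)=\vol\{\|\hK\|>t\}$ and $V_D(t)=\vol\{\|S_D^{-1}\|>t\}$. By \eqref{eq:clique} and Theorem \ref{thm:powerlog}, we have $V_D(t)\sim c_Dt^{-\beta/2}$ with $c_D>0$. By the same theorem, it suffices to prove $V(t)\sim\sum_DV_D(t)$.

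Fix $\Lambda\ge1$, and let $\tau$ be large in terms of $\Lambda$. Consider $X\in\Omega$ with $a>\tau$ and $b\le\Lambda$. Then $\|\hK-a^2uu^T\|\le\Lambda^2$, so
\begin{equation}\label{eq:nonedge}
a^2|u_vu_w|\le\Lambda^2\qquad\hbox{for all distinct non-adjacent } v,w.
\end{equation}
Hence $D=\{v:|u_v|\ge\tau^{-1/2}\}$ is a clique. We call $X$ \emph{regular} if $a>\tau$, $b\le\Lambda$ and $|D|=\omega$. Let $\mathcal I$ be the set of those $X$ with $a>\tau$ that are not regular.

We first bound the volume of $\mathcal I$. Suppose that $b\le\Lambda$ and $|D|<\omega$. Let $C$ be the clique from Section \ref{sec:two}, so that $|u_v|\le\Lambda/\tau$ off $C$. Apply Lemma \ref{lem:net} with $T=\tau$ and $c=\Lambda$. We take $\rho_v=\tau$ on $C\cap D$, $\rho_v=\tau^{1/2}$ on $C\setminus D$, and $\rho_v=1$ elsewhere. Then $\prod_v\rho_v\le\tau^{\omega-1/2}$. Since $|u^TX|\le\sqrt p/\tau$, and there are finitely many choices of $C$ and $D$, such $X$ have volume $O_\Lambda(\tau^{-\beta-1/2})$. Together with Proposition \ref{prop:two}, this gives
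\begin{equation}\label{eq:irregular}
\limsup_{\tau\to\infty}\ \tau^{\beta}\vol(\mathcal I)\;\lesssim\;\Lambda^{-\eta},
\end{equation}
with an implied constant independent of $\Lambda$.

Now let $X$ be regular. Every $v\notin D$ has a non-neighbor in the maximum clique $D$. By \eqref{eq:nonedge}, it satisfies $|u_v|\le\Lambda^2\tau^{-1/2}/a$. Let $\tilde u$ be obtained from $u$ by setting the coordinates outside $D$ to zero. Since $\hS\preceq I$ and $\hS$ agrees with $S$ on $D$,
$$(u_D^TS_Du_D)^{1/2}=|\hS^{1/2}\tilde u|\le|\hS^{1/2}u|+|u-\tilde u|\le\frac{1+\sqrt p\,\Lambda^2\tau^{-1/2}}{a}.$$
Also $|u_D|=1-o(1)$. Therefore $\|S_D^{-1}\|\ge(1-o(1))\,\tau^2$, uniformly over regular $X$.

Let $D'\in\mathcal D$ be different from $D$, and pick $w\in D\setminus D'$. For a unit vector $y$ supported on $D'$, put $z=y-(\langle u,y\rangle/u_w)e_w$, where $e_w$ is the standard basis vector. Then $z$ agrees with $y$ on $D'$, it is orthogonal to $u$, and $|z|^2\le1+\tau$. Lemma \ref{lem:basic}(c) yields $\|S_{D'}^{-1}\|\le\Lambda^2(1+\tau)<\tau^2$. So, for regular $X$, at most one clique in $\mathcal D$ has inverse of norm above $\tau^2$.

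Using $\|S_D^{-1}\|\le\|\hK\|$ for all $D\in\mathcal D$, we conclude that
$$\sum_{D}V_D(\tau^2)-|\mathcal D|\vol(\mathcal I)\;\le\;V(\tau^2)\;\le\;\sum_DV_D\bigl((1-o(1))\tau^2\bigr)+\vol(\mathcal I).$$
Multiply by $\tau^\beta$, and let first $\tau$ and then $\Lambda$ tend to infinity. The result follows from \eqref{eq:irregular}.
\end{proof}

Each summand in Theorem \ref{thm:exact} is the lower tail of the smallest eigenvalue of an $\omega\times\omega$ Wishart matrix. In particular, the constant depends only on the blocks of $\Sigma$ on the maximum cliques.

\begin{ex}
Let $\omega=2$ and $\Sigma=I$. For an edge $D$, the eigenvalues $l_1>l_2>0$ of $S_D$ have the density \cite[\S3.2]{Muirhead}
$$\frac{\sqrt\pi}{2^n\,\Gamma(\frac n2)\Gamma(\frac{n-1}2)}\,(l_1l_2)^{(n-3)/2}(l_1-l_2)\,e^{-(l_1+l_2)/2}.$$
Integrating over $l_2<1/t$, we find that every triangle-free graph with at least one edge and $n>2k+2\chi+2$ satisfies
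$$\PP(\|\hK\|>t)\;\sim\;|E|\,\frac{\sqrt\pi}{\Gamma(n/2)}\,(2t)^{-(n-1)/2}.$$
This proves the formula in Example \ref{ex:grid}. \qed
\end{ex}

\section{Fat tubes}\label{sec:fat}

Theorem \ref{thm:degeneracy} gives $\alpha\ge1/2$ as soon as $n>k$. We now show that no positive lower bound holds at $n=k$, even far above the maximum likelihood threshold.

\begin{thm}\label{thm:fat}
The graph $G={\rm Twin}_{g,L}$ has degeneracy at most $3g$, and $\mlt(G)\le\gcr(G)\le2g+2$. Its tail index satisfies
$$\alpha(G,n)\;\le\;\frac{6g^3}{L+1}\qquad\hbox{for}\quad 2g+2\le n\le3g.$$
In particular, if $L\ge 6g^3$ then $\frt(G)\ge3g+1$.
\end{thm}

The mechanism is as follows. When every twin is within distance $O(\delta)$ of its hub, each level of the graph contributes a factor $1/\delta$ to $\|\hK\|$. The probability of this event does not depend on the number of levels in its order of magnitude. Graphs whose semidefinite completion problem is badly ill-posed at special data appear in work of Tanigawa \cite{Tanigawa}. Here we must also control how likely the bad data are.

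We begin with existence. Order the vertices as hubs, then twins, then upper vertices by increasing depth, keeping each clique $Q^\pm(v,j)$ together. A vertex $w$ of $Q=Q^\pm(v,j)$ has three \emph{common} earlier neighbors outside $Q$, namely $v$, $h_j$ and $h_j^{r(v)}$. It has $g-1$ \emph{private} ones, the twins $h_i^{r(w)}$ with $i\ne j$. Because the colors are distinct, no private neighbor of $w$ is adjacent to another vertex of $Q$. So $w$ has at most $(2g-2)+3+(g-1)=3g$ earlier neighbors. Hubs, twins and the root have at most $g$. This proves $k\le3g$.

\begin{lem}\label{lem:gcr}
The graph $G={\rm Twin}_{g,L}$ satisfies $\gcr(G)\le2g+2$.
\end{lem}

\begin{proof}
Let $X$ be generic with $2g+2$ columns, and let $K\in\SG$ satisfy $KX=0$. We show that the rows of $K$ vanish, starting from the largest depth.

Let $Q=Q^\pm(v,j)$, and assume that the rows of all deeper vertices vanish. The rows of $KX=0$ indexed by $Q$ form a linear system. Its unknowns are the symmetric block $K_{QQ}$ and the entries of $K$ joining $Q$ to its earlier neighbors. Having only the zero solution is a Zariski open condition on the rows of $X$ that occur. It is therefore enough to verify this for one choice of those rows.

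Identify $Q$ with $\mathbb Z/(2g-1)$, and take a basis of $\R^{2g+2}$ consisting of vectors $\xi_w$ for $w\in Q$ and three more vectors. Assign the three extra vectors to the common neighbors. Assign $\xi_w$ to $w$, and $\xi_{w+1},\dots,\xi_{w+g-1}$ to the private neighbors of $w$. The equation in row $w$ forces the entries at the common neighbors to vanish. It also forces $K_{ww'}=0$ for $w'\in Q$, unless $w'-w\in\{1,\dots,g-1\}$. The residues $w'-w$ and $w-w'$ cannot both lie in this set. By symmetry of $K$ we get $K_{QQ}=0$, and then the entries at the private neighbors vanish too.

The root, the twins and the hubs remain. Each has at most $g$ earlier neighbors, and any $g+1$ rows of $X$ are linearly independent. Their rows of $K$ vanish one after another, in reverse order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
By Lemma \ref{lem:gcr} and the monotonicity of $\alpha$, it remains to treat $n=3g$. For $0<\delta\le1$ we use the coordinates $y_j^r\in\R^n$ defined by
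$$x_{h_j^r}=x_{h_j}+\delta\,y_j^r,$$
together with the rows of the hubs and of the upper vertices.

We first choose a region in these coordinates. For each clique $Q=Q^\pm(v,j)$ we require that $x_v$, the $2g-1$ rows in $Q$, and the $g$ rows of the hubs form a basis of $\R^{3g}$. We require further that in the expansion
\begin{equation}\label{eq:dependence}
y_j^{r(v)}\;=\;c_vx_v+\sum_{w\in Q}c_wx_w+\sum_{i=1}^gc_ix_{h_i}
\end{equation}
the coefficient $c_v$ is positive for $Q^+(v,j)$ and negative for $Q^-(v,j)$.

These conditions are open, and they can be met recursively. Start with generic vectors for the hubs, the root and the $y_j^r$. Suppose that $x_v,y_j^{r(v)},x_{h_1},\dots,x_{h_g}$ are linearly independent. Take one row in $Q^\pm(v,j)$ equal to $y_j^{r(v)}\mp x_v$, and choose the others to complete the basis. Then $c_v=\pm1$. A small generic perturbation of the rows in $Q$ preserves the conditions and provides the linear independence needed at the next depth.

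Hence there is a compact box with nonempty interior on which all conditions hold. On this box the coefficients in \eqref{eq:dependence} are bounded, and the $c_v$ are bounded away from zero. The corresponding matrices $X$ lie in a bounded set independent of $\delta$. There are $2g^2$ twins, so these matrices have probability $\gtrsim\delta^{2g^2n}=\delta^{6g^3}$. We claim that, for small $\delta$, each of them for which $\hK$ exists satisfies
\begin{equation}\label{eq:blowup}
\|\hK\|\;\gtrsim\;\delta^{-(L+1)}.
\end{equation}
In view of \eqref{eq:tail}, this claim proves the theorem.

Put $\Delta=\hS-S$. This matrix vanishes on the diagonal and on the edges. Its entries are bounded, because $\hS$ and $S$ are positive semidefinite with the same bounded diagonal. Let $M_d$ be the maximum of $|\Delta_{vh_i}|$ over all upper vertices $v$ of depth $d$ and all hubs $h_i$.

Fix $v$ of depth $d<L$, an index $j\in J(v)$, and one of the two cliques $Q=Q^\pm(v,j)$. With the coefficients from \eqref{eq:dependence} and the standard basis of $\R^p$, define
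$$f=\delta^{-1}\bigl(e_{h_j^{r(v)}}-e_{h_j}\bigr),\qquad \lambda=f-c_ve_v-\sum_{w\in Q}c_we_w-\sum_{i=1}^gc_ie_{h_i}.$$
Then $\lambda^TX=0$, so $\lambda^T\hS\lambda=\lambda^T\Delta\lambda$. We expand the right side. The vertices $h_j$ and $h_j^{r(v)}$ are adjacent to each other, to all of $Q$, and to all other hubs. Hence
$$f^T\Delta f=f^T\Delta e_w=f^T\Delta e_{h_i}=0\qquad\hbox{for all } w\in Q \hbox{ and all } i.$$
Since $v$ is adjacent to $h_j^{r(v)}$, we have $f^T\Delta e_v=-\Delta_{vh_j}/\delta$. Finally, $Q\cup\{v\}$ is a clique, and so is the set of hubs. The only other terms therefore pair a hub with a vertex of $Q\cup\{v\}$. We obtain
\begin{equation}\label{eq:lever}
0\;\le\;\lambda^T\hS\lambda\;=\;\frac{2c_v}{\delta}\,\Delta_{vh_j}+O(M_d+M_{d+1}).
\end{equation}

For one of the two choices of $Q$ we have $c_v\Delta_{vh_j}\le0$. With that choice, \eqref{eq:lever} gives $|\Delta_{vh_j}|\lesssim\delta(M_d+M_{d+1})$. For $j\notin J(v)$ the entry $\Delta_{vh_j}$ is zero. So $M_d\lesssim\delta(M_d+M_{d+1})$, and for small $\delta$ this implies $M_d\lesssim\delta M_{d+1}$. As $M_L=O(1)$, we conclude that $M_d\lesssim\delta^{L-d}$ for all $d$.

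Now apply \eqref{eq:lever} at the root. It gives $\lambda^T\hS\lambda\lesssim\delta^{L-1}$, while $|\lambda|\ge1/\delta$. The smallest eigenvalue of $\hS$ is therefore $O(\delta^{L+1})$. This is \eqref{eq:blowup}.
\end{proof}

\begin{rem}
For $n\ge\mlt(G)$, the data sets without an MLE form a semialgebraic set of positive codimension. Its Euclidean $t^{-1/2}$-neighborhood in $\Omega$ has volume $O(t^{-1/2})$, and $\mu(X)\ge t$ on that neighborhood. Theorem \ref{thm:fat} shows that the tube $\{\|\hK\|>t\}$ can be far larger. The excess occurs near the stratum on which every twin coincides with its hub. For $L\ge12g^3$, Theorems \ref{thm:degeneracy} and \ref{thm:fat} together show that the degeneracy of ${\rm Twin}_{g,L}$ is exactly $3g$.
\end{rem}

\section{Discussion}

We have shown that the degeneracy of a graph controls the integrability of its MLE, in the same way that it controls existence. Three observations beyond the degeneracy give finite risk. From $5k+4$ observations on, the tail is asymptotically the sum of the tails of the maximum cliques. The twin graphs show that the maximum likelihood threshold cannot replace $k+1$ in Theorem \ref{thm:degeneracy}. All our statements concern a fixed graph and a fixed $\Sigma$. They do not give risk bounds that are uniform in these.

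We have not determined the tail index at every sample size. When $\omega\le k$ and $k<n\le2k+\omega+2\chi$, we only know the two bounds of Theorem \ref{thm:degeneracy}.

\begin{prob}
Is $\alpha(G,n)=(n-\omega+1)/2$ for all $n\ge k+1$?
\end{prob}

By Theorem \ref{thm:fat}, this range cannot be extended to $n=k$. A second question concerns the size of the gap between existence and finite risk. By Corollary \ref{cor:frt} and Theorem \ref{thm:fat}, the answer to the following problem lies between $3/2$ and $2$.

\begin{prob}
Find the upper limit of $\frt(G)/\gcr(G)$ as $\gcr(G)\to\infty$.
\end{prob}

\end{document}
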